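\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper]{geometry}
\newcommand{\PP}{\mathcal P}
\newcommand{\avg}[1]{[\![#1]\!]}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Sums of Squares on Graphon Space]{Sums of Squares on Graphon Space:\\ When Flag Algebras Terminate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flag algebra method proves inequalities between subgraph densities by
writing them as sums of squares. Its bounds converge to the truth, but they
need not reach it. We study when they do, for the two most common kinds of
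extremal construction. For finite blow-ups we prove a derivative test: a
nonnegative quantum graph whose only zero is a $\{0,1\}$-valued step graphon,
and whose derivatives there are nondegenerate, is a sum of squares. More
generally, under a stability hypothesis, an extremal problem for graphs or
hypergraphs has an exact flag algebra proof if and only if an associated
polynomial has a sum of squares certificate on the simplex. For iterated
blow-ups we prove the opposite. The method is never exact for a Tur\'an problem
with a self-similar extremal construction. In particular, no level of the
hierarchy can prove the conjectured Tur\'an densities $2/7$ for $K_4^-$ and
$2\sqrt3-3$ for the tight $5$-cycle. The same holds for the inducibility $1/26$
of the pentagon.
\end{abstract}
\maketitle

\section{Introduction}

Dense graph limits \cite{Lov12} and flag algebras \cite{Raz07} turn asymptotic
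questions of extremal graph theory into inequalities between subgraph
densities. There are two general ways to approach such an inequality. The first
is to differentiate. Diao, Guillot, Khare and Rajaratnam \cite{DGKR} developed a
differential calculus on graphon space in which homomorphism densities are the
monomials, and illustrated its use on an extremal problem. The second is to
write the inequality as a sum of squares. Such certificates can be sought by
semidefinite programming, and they account for many of the best known results
in the area (see e.g.\ \cite{FRV,JPILY,PST}). The present paper shows that the
local behavior of an inequality at its zeros controls whether the second
approach can succeed.

We first fix some notation. A \emph{graphon} is a symmetric measurable function
$W:[0,1]^2\to[0,1]$. For a finite simple graph $H$, put
\[
t(H,W):=\int_{[0,1]^{V(H)}}\prod_{ij\in E(H)}W(x_i,x_j)\,dx .
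\]
A \emph{quantum graph} is a finite linear combination $F=\sum_H a_H\,t(H,-)$. As
in \cite{DGKR}, $dF(W;g)$ denotes the G\^ateaux derivative of $F$ at $W$ in the
direction $g$, and $g$ is \emph{admissible} if $W+\varepsilon g$ is a graphon for
small $\varepsilon>0$. A \emph{square} is obtained by squaring a linear
combination of partially labelled graphs and averaging over the labelled
vertices. Section \ref{Sstat} gives the precise definition.

Lov\'asz \cite[Problem 17]{Lov08} and Razborov \cite{Raz07} asked whether every
valid inequality between densities follows from finitely many applications of
the Cauchy--Schwarz inequality. Two theorems frame what is known.

\begin{theorem}[Lov\'asz--Szegedy \cite{LS12}]
If a quantum graph $F$ is nonnegative on all graphons, then $F+\varepsilon$ is a
sum of squares for every $\varepsilon>0$.
\end{theorem}

\begin{theorem}[Hatami--Norine \cite{HN}]
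Nonnegativity of quantum graphs is undecidable, and some nonnegative quantum
graphs are not sums of squares.
\end{theorem}

Small explicit inequalities that are not sums of squares were later found by
Blekherman, Raymond, Singh and Thomas \cite{BRST}. Experience with concrete
problems suggests a pattern that these theorems do not explain. Exact
certificates are often found when the extremal graph is a blow-up of a finite
graph, and rarely when it is an iterated blow-up \cite{FRV}. We are not aware of
an earlier general theorem in either direction. Our first result says that $\varepsilon$ can be removed whenever the
derivatives at the extremal graphon are nondegenerate.

\begin{theorem}\label{Tgraphon}
Let $B$ be a symmetric $m\times m$ matrix with entries in $\{0,1\}$ and distinct
rows. Let $B(w)$ be the step graphon with values $B$ and step measures $w$. Let
$F$ be a nonnegative quantum graph whose only zero, up to weak equivalence, is
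$W_0=B(z)$, where all $z_i>0$. Assume the following.
\begin{enumerate}[(i)]
\item $dF(W_0;g)>0$ for every nonzero admissible direction $g$.
\item For $y\in[0,1]^m$, let $W_{y,\varepsilon}$ be obtained by shrinking $W_0$
and adding a step of measure $\varepsilon$, joined to the $i$th step with density
$y_i$. Then $\Psi(y):=\frac{d}{d\varepsilon}F(W_{y,\varepsilon})|_{\varepsilon=0}$
is positive unless $y$ is a row of $B$.
\item The Hessian of $w\mapsto F(B(w))$ at $z$ is positive definite on the
hyperplane $\sum w_i=1$.
\end{enumerate}
Then $F$ is a sum of squares. If $m\le3$, then (iii) may be omitted.
\end{theorem}

The weak forms of (i)--(iii) hold automatically, because $W_0$ is a minimum. The
theorem asks only that they be strict. It is thus a graph analogue of the finite
convergence theorems for polynomial optimization due to Scheiderer \cite{Sch03},
Marshall \cite{Mar06} and Nie \cite{Nie}. Those theorems concern finitely many
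variables, whereas here every pair of vertices is a direction of perturbation.

We deduce Theorem \ref{Tgraphon} from a result that also covers hypergraphs and
forbidden subgraphs. Let $\PP$ be a class of $r$-uniform hypergraphs closed under
induced subgraphs, and let $f$ be a linear combination of induced subgraph
densities. A \emph{pattern} $B$ on $m$ parts prescribes which $r$-tuples of parts
span edges. We assume that its blow-ups lie in $\PP$, and that it is
\emph{reduced}, meaning that no two parts can be merged. The limiting value of
$f$ on blow-ups with part sizes $w$ is a polynomial $P(w)$ on the simplex
$\Delta:=\{w\in\mathbb R^m_{\ge0}:\sum w_i=1\}$. Write $d(G,G')$ for the proportion
of $r$-sets on which $G$ and $G'$ differ.

\begin{definition}
We call $f$ \emph{linearly $B$-stable} if there are $c,\delta>0$ with the
following property. For every sufficiently large $G\in\PP$ with $f(G)\le\delta$,
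there is a blow-up $G_0$ of $B$ on the same vertex set such that
\begin{equation}\label{Estable}
f(G)\ge f(G_0)+c\,d(G,G_0).
\end{equation}
\end{definition}

Let $T$ be the set of polynomial functions on $\Delta$ that are finite sums of
terms $w^\alpha g(w)^2$, where $w^\alpha$ is a monomial and $g$ is a polynomial.

\begin{theorem}\label{Tmain}
Let $f$ be linearly $B$-stable. Suppose that $P\ge0$ on $\Delta$, with finitely
many zeros and none on the boundary. Then $f$ is a sum of squares if and only if
$P\in T$. In particular, $f$ is a sum of squares if $P$ has a positive definite
Hessian at each zero, or if $m\le 3$.
\end{theorem}

In other words, for stable problems the only obstruction to an exact flag
algebra proof lies in a problem with $m$ real variables.\medskip

\noindent{\bf Perfect stability.}
Pikhurko, Slia\v can and Tyros \cite{PST} introduced the notion of perfect
stability, and gave conditions under which it follows from a flag algebra
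certificate. We obtain a converse. A perfectly stable problem with a unique,
nondegenerate optimal blow-up always has a certificate (Corollary
\ref{Cperfect}).\medskip

\noindent{\bf Iterated constructions.}
Given a density $F$ to be maximized over $\PP$, let $\lambda_N$ be the upper bound
that the flag algebra method gives using graphs on $N$ vertices. In Section
\ref{Siter} we show that if the extremal construction contains a scaled copy of
itself, then the hierarchy is either exact at its lowest level or never exact.
This has the following consequences.

\begin{theorem}\label{Tbarrier}
In each of the following problems, $\lambda_N$ is strictly larger than the stated
value for every $N$.
\begin{enumerate}[(i)]
\item The edge density of $K_4^-$-free $3$-graphs, and the value $2/7$.
\item The edge density of $3$-graphs with no tight $5$-cycle, and the value
$2\sqrt3-3$.
\item The edge density of $3$-graphs with no tight $5$-cycle minus an edge, and
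the value $1/4$.
\item The density of rainbow triangles in $3$-edge-colored complete graphs, and
the value $2/5$.
\item The induced density of $C_5$ in graphs, and the value $1/26$.
\end{enumerate}
\end{theorem}

The values in (i) and (ii) are the conjectured Tur\'an densities
\cite{FF,Mub03,MR}. Both problems have been attacked by flag algebras
\cite{FRV}, and the theorem shows that no increase in the size of the computation
can prove either conjecture. The values in (iii)--(v) are known to be correct
\cite{BLLP,LMP,BHLPVY,BHLP}. The proofs in those papers supplement inexact flag
algebra bounds by further structural arguments, and the theorem shows that some
such supplement is unavoidable.

\subsection{Organization of the paper}
Section \ref{Sprelim} sets up the algebra of densities and recalls some facts
about polynomials on the simplex. In Section \ref{Sfinite} we construct the
certificate of Theorem \ref{Tmain}, and then deduce Theorem \ref{Tgraphon} and
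the converse to \cite{PST}. Section \ref{Siter} treats iterated constructions. It
depends only on Section \ref{Sprelim}.

\section{Preliminaries}\label{Sprelim}

\subsection{Statistics and sums of squares}\label{Sstat}
Fix $r\ge2$ and a finite set of colors. A \emph{structure} on a finite set
assigns a color to each $r$-tuple of distinct elements. Graphs, hypergraphs and
edge-colored graphs are special cases, and we prove Theorem \ref{Tmain} in this
generality. Let $\PP$ be a class of structures that is closed under isomorphism
and induced substructures and has arbitrarily large members. Throughout, $n$ is
the number of vertices of a structure $G\in\PP$, and $n$ is large.

The following is Razborov's flag algebra \cite{Raz07}, written in terms of
sampling.

\begin{definition}
A \emph{statistic} with $p$ roots and $\ell$ free vertices is a real function $a$
on the members of $\PP$ with vertex set $[p+\ell]$. If $\theta$ is a $p$-tuple of
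distinct vertices of $G$, then $a(G,\theta)$ is the mean of $a$ over all
extensions of $\theta$ by $\ell$ further distinct vertices. Two statistics are
identified if they agree on all sufficiently large $G\in\PP$. The \emph{product}
of two statistics with the same roots is formed by evaluating them on disjoint
sets of free vertices. The rootless statistic $\avg a$ is the mean of
$a(G,\theta)$ over $\theta$. A rootless statistic with $k$ free vertices has
\emph{order} $k$.

A \emph{square of level $p+2\ell$} is a statistic $\avg{g^2}$, where $g$ has $p$
roots and $\ell$ free vertices. Let $M_N$ be the set of finite sums of squares of
level at most $N$, and let $M:=\bigcup_NM_N$. For a rootless statistic $F$, put
\[
\lambda_N:=\inf\{\lambda:\lambda-F\in M_N\}.
\]
\end{definition}

Linear combinations of induced densities are exactly the rootless statistics. A
quantum graph is regarded as a statistic by using injective homomorphism
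densities. An identity between statistics then gives the same identity on
graphons.

\begin{lemma}\label{Lclosure}\hfill
\begin{enumerate}[(i)]
\item If $f$ is rootless and $f(G)\ge0$ for all large $G\in\PP$, then $f\in M$.
\item If $a$ is a nonnegative function and $g$ has the same roots, then
$\avg{ag^2}\in M$.
\item The set $M$ is closed under multiplication.
\end{enumerate}
\end{lemma}

\begin{proof}
For (ii), declare the free vertices of $a$ to be roots as well, and replace $g$
by $\sqrt a\,g$. For (i), apply (ii) with $g=1$ to the function $G\mapsto f(G)$
on structures of one large order. For (iii), take the disjoint union of the roots
and of the free vertices of two squares.
\end{proof}

Evaluation at a finite structure is only approximately multiplicative. We need
the error to be small relative to the number of changed $r$-sets. Let
$G,G_0\in\PP$ have the same vertex set, and call an $r$-set \emph{wrong} if they
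differ on it. Let $\eta(\theta)$ be the probability that $\theta\cup e$ contains
a wrong $r$-set, where $e$ is a random $r$-set disjoint from $\theta$. The mean
of $\eta(\theta)$ is $O(d(G,G_0))$, and $\eta=d(G,G_0)$ if there are no roots.

\begin{lemma}\label{Lproduct}
Let $a=(a_1,\dots,a_t)$ be statistics with the same roots, and let $\Phi$ be a
polynomial. The following hold, with constants depending only on the statistics
and $\Phi$.
\begin{enumerate}[(i)]
\item $\Phi(a)(G,\theta)=\Phi(a(G,\theta))+O(1/n)$.
\item $a_i(G,\theta)-a_i(G_0,\theta)=O(\eta(\theta))$, and
\[
\Phi(a)(G,\theta)-\Phi(a)(G_0,\theta)
=\Phi(a(G,\theta))-\Phi(a(G_0,\theta))+O(\eta(\theta)/n).
\]
\item Suppose there are no roots. If $g$ has order $k$ and vanishes on all but a
proportion $\mu$ of the $k$-subsets of $G$, then
\[
(g\,\Phi(a))(G)=g(G)\,\Phi(a(G))+O(\mu/n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
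Deleting a bounded number of vertices outside $\theta$ changes the value of a
statistic by $O(1/n)$. Conditioning on the free vertices of one factor now gives
(i) and (iii).

For (ii), the free vertices of a statistic together with $\theta$ contain a wrong
$r$-set with probability $O(\eta(\theta))$. This gives the first claim. Write
$Da:=a(G,\theta)-a(G_0,\theta)$. In a product $aa'$, change $G$ to $G_0$ in one
factor at a time, and condition on the free vertices of the factor being changed.
This gives
\[
D(aa')=Da\cdot a'(G,\theta)+a(G_0,\theta)\cdot Da'+O(\eta(\theta)/n).
\]
The second claim follows from this and (i) by induction on the degree.
\end{proof}

\subsection{Models and patterns}
A \emph{model} $W$ is a probability space $\Omega$ with a measurable coloring of
$\Omega^r$, such that the structure induced on any number of independent random
points almost surely lies in $\PP$. A statistic is evaluated on a model by taking
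the expectation over independent free points. This evaluation is multiplicative,
so
\[
\avg{g^2}(W)=\mathbb E_\theta\,g(W,\theta)^2 .
\]

A \emph{pattern} $B$ is a coloring of $[m]^r$. A structure $G$ is a
\emph{blow-up} of $B$ if it has a \emph{partition map} $\varphi:V(G)\to[m]$, that
is, a map such that each tuple has the color of its image. The \emph{weights} of
$\varphi$ are $w_i=|\varphi^{-1}(i)|/n$. We assume that all blow-ups lie in
$\PP$. Then $[m]$ with a probability vector $w$ is a model $B(w)$. A blow-up
$G_0$ with weights $w$ satisfies $f(G_0)=f(B(w))+O(1/n)$.

\begin{lemma}\label{Lvanish}
Suppose that a statistic $a$ of order $k$ vanishes on $B(w)$ for all
$w\in\Delta$. Then $a(G)=0$ for every blow-up $G$ with at least $k$ vertices.
\end{lemma}

\begin{proof}
The function $a(B(w))$ is a homogeneous polynomial of degree $k$. Its
coefficients are positive multiples of the values of $a$ on the $k$-vertex
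blow-ups. These values therefore vanish, and larger blow-ups follow by averaging.
\end{proof}

The pattern $B$ is \emph{reduced} if for all $i\ne j$ there is a tuple whose
color changes when one entry $i$ is replaced by $j$. Let $\Aut(B)$ be the group of
permutations of $[m]$ that preserve the coloring. Let $\sigma$ be the blow-up on
$[mr]$ with $r$ vertices in each part, and let $\varphi_\sigma$ be its partition
map. Let $\sigma_i$ be $\sigma$ with one more vertex in part $i$.

\begin{lemma}\label{Lrigid}
Let $B$ be reduced. Every partition map of $\sigma$ equals
$\pi\circ\varphi_\sigma$ for some $\pi\in\Aut(B)$. If $\theta$ induces $\sigma$
in a blow-up $G$, then $G$ has exactly one partition map that agrees with
$\varphi_\sigma$ on $\theta$. It sends $v\notin\theta$ to $i$ if and only if
$(\theta,v)$ induces $\sigma_i$.
\end{lemma}

\begin{proof}
Given $i\ne j$, take a tuple that distinguishes them. Its other $r-1$ entries can
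be realized by distinct vertices of $\sigma$, even if one vertex of part $i$ and
one of part $j$ must be avoided. Hence $\sigma_i\ne\sigma_j$, and any partition
map of $\sigma$ gives different values to vertices in different parts. As only
$m$ values are available, the map is $\pi\circ\varphi_\sigma$ for a permutation
$\pi$. Every element of $[m]^r$ is realized in $\sigma$, so $\pi\in\Aut(B)$. The
remaining claims follow by composing a partition map of $G$ with $\pi^{-1}$.
\end{proof}

\subsection{Polynomials on the simplex}
The set $T$ is closed under sums and products. We use the following known facts.

\begin{theorem}\label{Treal}
Let $P$ and $y$ be polynomial functions on $\Delta$.
\begin{enumerate}[(i)]
\item {\rm(P\'olya; see \cite{Mar08})} If $P>0$ on $\Delta$, then $P\in T$.
\item {\rm(Krivine--Stengle; see \cite[Chapter 2]{Mar08})} If $y$ vanishes at
every zero of $P$ in $\Delta$, then $hP-y^{2j}\in T$ for some polynomial $h$ and
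some $j\ge1$.
\item {\rm(\cite{Sch03,Mar06})} Suppose $P\ge0$ on $\Delta$ has finitely many
zeros, all interior, and a positive definite Hessian at each. Then $P\in T$.
\item {\rm(\cite{Sch06})} If $m\le3$ and $P\ge0$ on $\Delta$, then $P\in T$.
\end{enumerate}
\end{theorem}

\section{Certificates at finite blow-ups}\label{Sfinite}

The main goal of this section is to prove Theorem \ref{Tmain}. We begin with an
overview. By Lemma \ref{Lrigid}, a labelled copy of $\sigma$ measures the part
sizes of a blow-up, so a certificate for $P$ can be lifted to some $s\in M$ that
agrees with $f$ on all blow-ups. Labelled copies are used in a similar way in
\cite{PST}. The difficulty is that $s$ may grow faster than $f$ as one moves away
from the blow-ups, because the labels can fall on exceptional vertices. We damp
these terms by a polynomial cutoff, which makes the first derivative of $s$ at
the zeros arbitrarily small. A second cutoff deals with structures far from the
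zeros. What remains of $f$ is then nonnegative on every large structure, and so
lies in $M$.

Until the end of Section \ref{Sproof}, we assume the hypotheses of Theorem
\ref{Tmain} and that $P\in T$. Let $Z$ be the zero set of $P$. Call a pair
$(G,G_0)$ \emph{$\gamma$-close} if $G_0$ is a blow-up with weights $w$ such that
$d(G,G_0)\le\gamma$ and $\dist(w,Z)\le\gamma$. Since $f(G_0)=P(w)+O(1/n)$,
linear stability has two immediate consequences.
\begin{enumerate}[(S1)]
\item $f(G)\ge-O(1/n)$ for all $G\in\PP$.
\item For each $\gamma>0$ there is $\delta>0$ such that every large $G$ with
$f(G)\le\delta$ belongs to a $\gamma$-close pair satisfying \eqref{Estable}.
\end{enumerate}
If $Z$ is empty, then $f$ is positive on all large structures and lies in $M$. So
we assume that $Z$ is nonempty.

\subsection{Lifting the polynomial certificate}
Consider the following statistics with $mr$ roots.
\begin{itemize}
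\item $1_\sigma$ has no free vertices and is the indicator of $\sigma$.
\item $x_i$ has one free vertex and is the indicator of $\sigma_i$. Put
$x:=(x_1,\dots,x_m)$.
\item $\beta$ has $mr+1$ free vertices and is the indicator that the structure on
the roots and free vertices is not a blow-up of $B$.
\end{itemize}
Let $q:=\avg{1_\sigma}$. By Lemma \ref{Lrigid},
\[
Q(w):=q(B(w))=|\Aut(B)|\prod_i w_i^r .
\]
Lifting through $\sigma$ multiplies a polynomial by $Q$, which vanishes on the
boundary of $\Delta$. The next result compensates for this.

\begin{prop}\label{Ppoly}
There are a univariate polynomial $Y$, an integer $j\ge1$, and a polynomial
$S(w)=\sum_\nu w^{\alpha_\nu}g_\nu(w)^2$ such that
\begin{equation}\label{Epoly}
P=QS+Y(Q)^{2j}(P+Q)\quad\text{on }\Delta .
\end{equation}
Moreover, $S$ is $\Aut(B)$-invariant on $\Delta$, and $Y(Q)$ and all the $g_\nu$
vanish on $Z$.
\end{prop}

\begin{proof}
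Let $Y(t):=(1-t)^D\prod_{z\in Z}(1-t/Q(z))$. For $D$ large we have $|Y|<1$ on
$(0,1]$. Also $Y(0)=1$ and $Y'(0)<0$. Thus $(1-Y(t)^2)/t$ is a polynomial that is
at least some $c_0>0$ on $[0,1]$. Put $y:=Y(Q)$, which vanishes on $Z$.

By Theorem \ref{Treal}(ii), $hP-y^{2j_0}\in T$ for some $h$ and $j_0\ge 1$. Take
$C>\max_\Delta h$. Then $(C-h)P\in T$ by Theorem \ref{Treal}(i), and hence
$CP-y^{2j_0}\in T$. For $j>j_0$, the polynomial $A:=(1-y^{2j})/Q$ satisfies
\[
A\ge c_0\sum_{i<j}y^{2i}\ge c_0\bigl(1+(j-j_0)\,y^{2(j-j_0)}\bigr)
\quad\text{on }\Delta .
\]
Choose $j$ with $c_0(j-j_0)\ge C$. Then $A-Cy^{2(j-j_0)}$ is positive on
$\Delta$, and so
\[
R:=PA-y^{2j}
=y^{2(j-j_0)}\bigl(CP-y^{2j_0}\bigr)+P\bigl(A-Cy^{2(j-j_0)}\bigr)\in T .
\]
Let $S$ be a representation of $R$ as an element of $T$. Then \eqref{Epoly}
holds, and $R$ is invariant because $P$ and $Q$ are. Finally, $R$ vanishes on $Z$
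and the points of $Z$ have positive coordinates. Hence each $g_\nu$ vanishes on
$Z$.
\end{proof}

It follows that on $[0,1]^m$,
\begin{equation}\label{ES}
0\le S(u)\le C\dist(u,Z)^2,\qquad |\nabla S(u)|\le C\dist(u,Z).
\end{equation}
For an integer $K\ge1$, define
\begin{equation}\label{Es}
s_K:=\avg{1_\sigma(1-\beta)^KS(x)}+Y(q)^{2j}(f+q).
\end{equation}

\begin{lemma}\label{Lagree}
We have $s_K\in M$, and $s_K(G)=f(G)$ for every blow-up $G$ on which both are
defined.
\end{lemma}

\begin{proof}
The first term of \eqref{Es} lies in $M$ by Lemma \ref{Lclosure}(ii). If $\gamma$
is small, then $q(G)$ is bounded away from $0$ for $\gamma$-close pairs. By (S1)
and (S2), $f+q$ is therefore positive on all large $G$. So the second term lies
in $M$ by Lemma \ref{Lclosure}(i) and (iii).

On $B(w)$ we have $\beta=0$. If the roots induce $\sigma$, then by Lemma
\ref{Lrigid} the vector $x$ is the image of $w$ under an automorphism of $B$.
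Thus $s_K(B(w))=P(w)$ by \eqref{Epoly}. Now apply Lemma \ref{Lvanish} to $f-s_K$.
\end{proof}

\subsection{The first derivative of the certificate}
In this subsection $\gamma$ is small, $n$ is large, and $C$ denotes constants
that do not depend on $K$ or $\gamma$. We first show that roots with small
$\beta$ measure the part sizes correctly, wherever they are located.

\begin{lemma}\label{Llocate}
If $(G,G_0)$ is $\gamma$-close and $\theta$ induces $\sigma$ in $G$, then
\[
\dist(x(G,\theta),Z)\le C\bigl(\beta(G,\theta)+\gamma+1/n\bigr).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be the partition map of $G_0$, with weights $w$. Choose an
$mr$-tuple $\theta'$ and a vertex $v$ at random, distinct from each other and
from $\theta$. Call $v$ \emph{good} if $G$ induces a blow-up on
$\theta\cup\theta'\cup\{v\}$ and agrees with $G_0$ on $\theta'\cup\{v\}$. This
fails with probability at most $\beta(G,\theta)+C\gamma$.

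The weights are bounded below, so $\varphi$ agrees with $\varphi_\sigma$ on
$\theta'$ with probability at least $1/C$. We can therefore fix such a $\theta'$
for which all but a proportion $C(\beta(G,\theta)+\gamma)$ of the vertices $v$
are good.

For good $v$, apply Lemma \ref{Lrigid} to the blow-up on
$\theta\cup\theta'\cup\{v\}$, rooted at $\theta'$. The resulting partition map
sends $v$ to $\varphi(v)$. On $\theta$ it equals $\pi\circ\varphi_\sigma$, where
$\pi\in\Aut(B)$ depends only on the structure on $\theta\cup\theta'$. Hence
$(\theta,v)$ induces $\sigma_{\pi^{-1}(\varphi(v))}$. It follows that
\[
x_i(G,\theta)=w_{\pi(i)}+O\bigl(\beta(G,\theta)+\gamma+1/n\bigr).
\]
Since $Z$ is $\Aut(B)$-invariant, the lemma follows.
\end{proof}

\begin{prop}\label{Pderiv}
For every $\varepsilon>0$ there are $K$ and $\gamma>0$ such that all large
$\gamma$-close pairs satisfy
\[
s_K(G)-s_K(G_0)\le\varepsilon\,d(G,G_0).
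\]
\end{prop}

\begin{proof}
Write $d:=d(G,G_0)$. The numbers $Y(q(G))$ and $Y(q(G_0))$ are $O(\gamma+1/n)$.
By Lemma \ref{Lproduct}(ii), the second term of \eqref{Es} thus changes by at
most $C(\gamma+1/n)d$.

We have $\beta(G_0,\theta)=0$ for all $\theta$. By the same lemma, the first term
changes by $\mathbb E_\theta E(\theta)+O_K(d/n)$, where
\[
E(\theta):=1_\sigma(G,\theta)\,(1-\beta(G,\theta))^KS(x(G,\theta))
-1_\sigma(G_0,\theta)\,S(x(G_0,\theta)).
\]
If $\theta$ does not induce $\sigma$ in $G$, then $E(\theta)\le0$. Otherwise we
fix $\eta_0\in(0,1)$ and distinguish two cases.

Suppose first that $\eta(\theta)\le\eta_0$. Then $\theta$ also induces $\sigma$
in $G_0$. So $x(G_0,\theta)$ is within $\gamma+C/n$ of $Z$, and within
$C\eta(\theta)$ of $x(G,\theta)$. By \eqref{ES},
\[
E(\theta)\le S(x(G,\theta))-S(x(G_0,\theta))
\le C(\eta_0+\gamma+1/n)\,\eta(\theta).
\]

Suppose next that $\eta(\theta)>\eta_0$. We use Lemma \ref{Llocate}, \eqref{ES},
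and the inequality $t^2(1-t)^K\le1/K$ for $t\in[0,1]$. They give
\[
E(\theta)\le C(1/K+\gamma+1/n)\le C(1/K+\gamma+1/n)\,\eta(\theta)/\eta_0 .
\]

The mean of $\eta(\theta)$ is at most $Cd$. The result follows on choosing first
$\eta_0$, then $K$ and $\gamma$, and finally $n$.
\end{proof}

\subsection{Completing the certificate}\label{Sproof}

\begin{proof}[{\bf Proof of Theorem \ref{Tmain}}]
Suppose that $f\in M$. For any $g$ with $p$ roots,
\[
\avg{g^2}(B(w))=\sum_{\theta\in[m]^p}w_{\theta_1}\cdots w_{\theta_p}\,
g(B(w),\theta)^2 ,
\]
and $g(B(w),\theta)$ is a polynomial in $w$. Hence $P\in T$.

Conversely, suppose that $P\in T$. Apply Proposition \ref{Pderiv} with
$\varepsilon=c/2$, where $c$ is the constant in \eqref{Estable}, and put
$s:=s_K$. Let $k$ be the order of $f-s$. Let $b$ be the statistic of order $k$
that indicates that a structure is not a blow-up of $B$. By Lemma \ref{Lagree},
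$f-s$ vanishes on every $k$-set that induces a blow-up. Hence
\begin{equation}\label{Efar}
|(f-s)(G)|\le C_1b(G)\quad\text{for all }G .
\end{equation}
Also $b(G)\le\binom kr d(G,G_0)$ for every blow-up $G_0$.

By (S2), we may fix $\delta>0$ such that every large $G$ with $f(G)\le\delta$
belongs to a pair to which \eqref{Estable} and Proposition \ref{Pderiv} apply,
and has $b(G)\le1/2$. Since $f(G_0)=s(G_0)$, for such $G$ we get
\begin{equation}\label{Enear}
(f-s)(G)\ge\tfrac c2\,d(G,G_0)\ge c_1b(G),
\qquad c_1:=\tfrac c2\tbinom kr^{-1}.
\end{equation}

Fix an integer $L\ge2C_1/\delta$, and let
\[
h:=f-s(1-b)^L=(f-s)(1-b)^L+b\,f\sum_{i<L}(1-b)^i .
\]
Write $t:=b(G)$. Both $f-s$ and $b$ vanish on all but a proportion $t$ of the
$k$-sets of $G$. By Lemma \ref{Lproduct}(iii),
\[
h(G)=(f-s)(G)\,(1-t)^L+f(G)\bigl(1-(1-t)^L\bigr)+O(t/n).
\]
If $f(G)\le\delta$, then \eqref{Enear} and (S1) give
$h(G)\ge c_12^{-L}t-O(t/n)$. If $f(G)>\delta$, we use \eqref{Efar} together with
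\[
1-(1-t)^L\ge\max\{t,\ Lt(1-t)^L\}.
\]
This gives $h(G)\ge\delta t/2-O(t/n)$.

In both cases $h(G)\ge0$ once $n$ is large. By Lemma \ref{Lclosure}, $h\in M$ and
$s(1-b)^L\in M$. Hence $f\in M$. The last assertion of the theorem follows from
Theorem \ref{Treal}(iii) and (iv).
\end{proof}

\subsection{Verifying linear stability}
We now derive linear stability from two more familiar hypotheses. The first
argument treats exceptional vertices and exceptional pairs separately, as is
usual in the stability method (compare \cite{LPSS,PST}).

\begin{proof}[{\bf Proof of Theorem \ref{Tgraphon}}]
Let $\PP$ be the class of all graphs, and let $f$ be the statistic corresponding
to $F$. The pattern $B$ is reduced. If $P(w)=0$, then $B(w)$ is weakly equivalent
to $B(z)$, so the distribution of $x$ conditional on $\sigma$ is the same in
both. Hence $Z$ is the $\Aut(B)$-orbit of $z$. By Theorem \ref{Tmain}, it
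suffices to prove linear stability. Below, $o(1)$ denotes quantities that tend to
$0$ as $\delta\to0$ and $n\to\infty$.

Let $f(G)\le\delta$. By compactness of graphon space, $G$ has cut distance $o(1)$
from $W_0$. The difference between $W_0$ and any graphon has constant sign on
each of the $m^2$ blocks, so its $L^1$ norm is at most $m^2$ times its cut norm.
Assigning the vertices of $G$ to steps at random according to a good overlay, we
obtain a blow-up at distance $o(1)$ from $G$. Let $G_0$ be a nearest blow-up, with
weights $w$. Then $P(w)=o(1)$, so after relabelling the parts we have $w=z+o(1)$.

Fix a small $\zeta>0$, and let $V_1$ be the set of vertices lying in at least
$\zeta n$ wrong pairs. Then $|V_1|=o(n)$. For $v\in V_1$, let $y_v\in[0,1]^m$
record the densities of $v$ to the parts. Moving $v$ to another part cannot
reduce the number of wrong pairs. So $y_v$ is at $\ell^\infty$ distance at least
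$\zeta/2$ from every row of $B$. By (ii) and compactness,
$\Psi(y_v)\ge c(\zeta)>0$.

Since $z$ is an interior minimum of $P$, the polynomial $\Psi$ vanishes at the
rows of $B$. Now correct the wrong pairs at the vertices of $V_1$, one vertex at
a time. Each step decreases $f$ by $(\Psi(y_v)+o(1))/n$ and changes fewer than
$n$ pairs.

After this, every vertex lies in fewer than $\zeta n$ wrong pairs. Write
$dF(W_0;g)=\int\kappa g$. The kernel $\kappa$ takes a constant value $\kappa_{ij}$
on each block. By (i), $\kappa_{ij}>0$ if $B_{ij}=0$, and $\kappa_{ij}<0$ if
$B_{ij}=1$. Correct the remaining wrong pairs one at a time. Correcting a pair
between parts $i$ and $j$ decreases $f$ by
\[
\bigl(|\kappa_{ij}|+O(\zeta)+o(1)\bigr)\cdot2/n^2 .
\]
If $\zeta$ is small, then in both stages $f$ decreases by at least a fixed
multiple of the proportion of pairs corrected. This proves \eqref{Estable}.
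\end{proof}

Following \cite{PST}, call $f$ \emph{perfectly $B$-stable} if there is $C$ such
that every $G\in\PP$ with $n\ge C$ vertices has a blow-up $G_0$ on its vertex set
with
\[
d(G,G_0)\le C\bigl(f(G)-\mu_n\bigr).
\]
Here $\mu_n$ is the minimum of $f$ over the $n$-vertex members of $\PP$.

\begin{cor}\label{Cperfect}
Let $f$ be perfectly $B$-stable, with $B$ reduced. Suppose that $P\ge0$, and that
$Z$ is the $\Aut(B)$-orbit of a single interior point $z$. Then $f$ is a sum of
squares if and only if $P\in T$. In particular, this is the case if the Hessian
of $P$ at $z$ is positive definite, or if $m\le3$.
\end{cor}

\begin{proof}
Again we only need linear stability. Minimizers of $f$ are blow-ups. So
$\mu_n=O(1/n)$, and the weights of minimizers tend to $z$ after relabelling. Let
$f(G)\le\delta$, let $G_0$ be a nearest blow-up, and put $d:=d(G,G_0)$. Then
$d=o(1)$ and we may assume that $G_0$ has weights $z+o(1)$. Let $b$ be defined as
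before, with $k$ at least $mr+r$ and at least the order of $f$.

We claim that $d\le b(G)/q(G)$. Suppose $\theta$ induces $\sigma$ in $G$. Put the
roots in their parts, and put $v$ in part $i$ if $(\theta,v)$ induces $\sigma_i$.
Place the other vertices arbitrarily. By Lemma \ref{Lrigid}, the resulting
blow-up agrees with $G$ on every $r$-set $e$ such that $\theta\cup e$ induces a
blow-up. Averaging over $\theta$ and $e$ proves the claim. Thus $b(G)\ge c_2d$
for a constant $c_2>0$.

Fix a small $\gamma>0$, and take a minimizer on $\lfloor(1-\gamma)n\rfloor$
vertices. If $\delta$ is small, its parts are smaller than those of $G_0$.
Choose from each part of $G_0$ a random subset of the corresponding size. Let
$G'$ and $G_0'$ be the structures that $G$ and $G_0$ induce on the union. Then
$G_0'$ is a minimizer, so perfect stability gives
\[
f(G')-f(G_0')\ge c_3\,b(G')
\]
for a constant $c_3>0$. Each $k$-set is retained with probability $1-O(\gamma)$.
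Only a proportion $O(d)$ of the $k$-sets contribute to either side. Taking
expectations,
\[
f(G)-f(G_0)\ge c_3\,b(G)-O(\gamma d)\ge(c_2c_3-O(\gamma))\,d .
\]
For small $\gamma$ this is \eqref{Estable}.
\end{proof}

\section{Iterated constructions}\label{Siter}

We now turn to the negative results. The idea is to replace a tiny copy of the
extremal construction by an arbitrary structure, and to keep the leading term of
the resulting expansion. The leading term of a sum of squares is again a sum of
squares, but of lower level. A comparison of lowest degree terms was used in
\cite{BRST} to rule out certificates for certain homogeneous inequalities. Here
it is carried out inside the extremal structure itself.

\subsection{Collapse of the hierarchy}

\begin{definition}
A subset $X$ of a model or structure is a \emph{module} if the color of a tuple
with at least one entry outside $X$ does not depend on which points of $X$ occupy
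its other entries. A model $W$ is \emph{self-similar} if it has a module of
measure in $(0,1)$ which, with the normalized measure, is isomorphic to $W$.

A statistic $F$ is \emph{prime of order $k$} if it is a linear combination of
induced densities of $k$-vertex structures that have no module $X$ with
$r\le|X|<k$.
\end{definition}

The edge density of $r$-graphs is prime of order $r$. The densities of $C_5$ and
of the rainbow triangle are also prime.

By iteration, a self-similar model $W$ has modules $X_t$ of measure $\tau_t\to0$,
each a copy of $W$. For a model $U$, let $W_t[U]$ be obtained by replacing $X_t$
with a scaled copy of $U$. Tuples with an entry outside $X_t$ keep their colors.
Suppose that $F$ is prime of order $k$, and put $\lambda:=F(W)$ and
$f:=\lambda-F$. A sample of $k$ points contributes differently to $F$ in $W_t[U]$
and in $W$ only if all of its points lie in the module. Therefore
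\begin{equation}\label{Escale}
f(W_t[U])=\tau_t^k\,f(U).
\end{equation}

We need a uniform bound on the size of certificates.

\begin{lemma}\label{Lbounded}
For each $N$ there are finitely many models $U_i$ and a constant $C$ with the
following property. Every $s\in M_N$ agrees on all models with a sum
$\sum_\nu\avg{g_\nu^2}$ of squares of level at most $N$ such that
$\sum_\nu\|g_\nu\|_\infty^2\le C\sum_is(U_i)$.
\end{lemma}

\begin{proof}
Fix the numbers of roots and free vertices. The functions $g$ form a
finite-dimensional space, on which each model $U$ defines a positive semidefinite
form $g\mapsto\avg{g^2}(U)$. The common kernel of these forms is already the
common kernel of finitely many. Adding an element of this kernel to $g$ does not
change $\avg{g^2}$ on any model. So we may take each $g_\nu$ in a fixed
complement, where the sum of those finitely many forms is positive definite.
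\end{proof}

\begin{theorem}\label{Tcollapse}
Let $W$ be self-similar, let $F$ be prime of order $k$, and let $\lambda=F(W)$.
Suppose that $\lambda_N=\lambda$ for some $N$. Then there are $s_t\in M_k$ such
that
\[
s_t(U)\to\lambda-F(U)
\]
for every model $U$ for which all the $W_t[U]$ are models.
\end{theorem}

\begin{proof}
Fix $t$ and write $\tau=\tau_t$. By hypothesis, $f+\tau^{k+1}\in M_N$. By Lemma
\ref{Lbounded}, it agrees on models with a sum $\sum_\nu\avg{g_\nu^2}$ in which
$\sum_\nu\|g_\nu\|_\infty^2$ is bounded independently of $t$.

Consider one such $g$, with $p$ roots and $\ell$ free vertices. Condition on the
set $I\subseteq[p]$ of roots that fall in the module, and on the positions
$\omega$ of the other roots. Expanding according to the set $J$ of free vertices
that fall in the module, we have
\begin{equation}\label{Eexpand}
g(W_t[U],\theta)=\sum_{J\subseteq[\ell]}\tau^{|J|}(1-\tau)^{\ell-|J|}\,
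g_{I,J,\omega}(U,\theta_I).
\end{equation}
Since $X_t$ is a module, $g_{I,J,\omega}$ is a statistic with $|I|$ roots and
$|J|$ free vertices that does not depend on $U$. It is bounded by $\|g\|_\infty$.

Let $g^\flat$ be the sum of those terms of \eqref{Eexpand} with $|I|+2|J|\le k$.
The set $I$ occurs with probability at most $\tau^{|I|}$. Hence
\[
\mathbb E_\theta\bigl(g(W_t[U],\theta)-g^\flat\bigr)^2
\le C\|g\|_\infty^2\,\tau^{k+1}.
\]
As a function of $U$, the sum $\sum_\nu\mathbb E_\theta(g_\nu^\flat)^2$ is an
average over $I$ and $\omega$ of sums of squares of level at most $k$. An average
of positive semidefinite matrices is positive semidefinite, so this function is
given by some $s_t'\in M_k$. By \eqref{Escale} and the triangle inequality in
$L^2$,
\[
\Bigl|\sqrt{s_t'(U)}-\sqrt{\tau^kf(U)+\tau^{k+1}}\Bigr|\le C\tau^{(k+1)/2}.
\]
It remains to put $s_t:=\tau^{-k}s_t'$.
\end{proof}

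\subsection{Tur\'an densities}

\begin{cor}\label{Cturan}
Let $\PP$ be a class of $r$-graphs closed under deleting edges, and let $F=\rho$
be the edge density. If $\PP$ has a self-similar model $W$ of edge density
$\lambda\in(0,1)$, then $\lambda_N>\lambda$ for every $N$.
\end{cor}

\begin{proof}
Clearly $\lambda_N\ge\lambda$. Suppose that equality holds. If $\avg{g^2}$ has
level at most $r$ and $g$ has a free vertex, then $g$ involves fewer than $r$
vertices and is constant. Hence every element of $M_r$ has the form
$a\rho+a'(1-\rho)$ with $a,a'\ge0$. In particular, every $s\in M_r$ satisfies
\[
s(W)\ge(1-\lambda)\,s(O),
\]
where $O$ is the edgeless model. Theorem \ref{Tcollapse} applies to $U=W$ and
$U=O$. It gives $s_t(W)\to0$ and $s_t(O)\to\lambda$, which is a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Tbarrier}(i)--(iii)}]
It suffices to recall the known constructions, each of which is self-similar.

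For (i), take the $3$-graph on six vertices in which every $4$-set spans $0$ or
$2$ edges. It has ten edges. Blow it up with equal parts and iterate inside every
part \cite{FF}. The density satisfies $\lambda=60/216+\lambda/36$, so
$\lambda=2/7$.

For (ii), split the vertices into two sets, take all triples with exactly two
vertices in the first set, and iterate inside the second \cite{MR}. The optimal
proportions give $2\sqrt3-3$.

For (iii), take the balanced complete tripartite $3$-graph and iterate inside
every part (see \cite{BLLP,LMP}). The density is $1/4$.
\end{proof}

The argument applies to any class closed under deleting edges that contains the
construction. So it does not help to forbid further $3$-graphs that the
construction avoids, as is often done in practice.

\subsection{Inducibility}

\begin{cor}\label{Cinduce}
Let $\PP$ be the class of all graphs, or of all edge-colorings of complete graphs
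with a fixed set of colors. Let $W$ be self-similar, let $F$ be prime of order
$k$, and let $\lambda=F(W)$. If $\lambda_N=\lambda$ for some $N$, then
$\lambda-F\in M_k$.
\end{cor}

\begin{proof}
Theorem \ref{Tcollapse} now applies to every model $U$. By Lemma \ref{Lbounded},
the $s_t$ are represented on models by bounded positive semidefinite matrices.
Passing to a subsequence, we find an element of $M_k$ that agrees with
$\lambda-F$ on all models. Every member of $\PP$ is a blow-up of some pattern, so
the two are equal by Lemma \ref{Lvanish}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Tbarrier}(iv)}]
The iterated blow-up of a properly $3$-edge-colored $K_4$ is self-similar and has
rainbow triangle density $2/5$. By Corollary \ref{Cinduce}, it suffices to show
that $2/5-F\notin M_3$.

Define a linear functional $\Lambda$ on statistics of order $3$ by giving weight
$2/3$ to the rainbow triangle and weight $1/9$ to each monochromatic triangle.
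It is nonnegative on squares with no free vertex. Suppose $g$ has one root and
one free vertex, and takes the values $g_1,g_2,g_3$ on the three colors. Then
\[
\Lambda(\avg{g^2})=\tfrac19\sum_ig_i^2+\tfrac19\sum_{i\ne j}g_ig_j
=\tfrac19(g_1+g_2+g_3)^2 .
\]
So $\Lambda\ge0$ on $M_3$, whereas $\Lambda(2/5-F)=2/5-2/3<0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Tbarrier}(v)}]
Let $W$ be the model on $(\mathbb Z/5)^{\mathbb N}$ in which two points are
adjacent if their first distinct coordinates differ by $\pm1$. It is
self-similar, vertex-transitive and self-complementary, and it is regular of
degree $1/2$. Its induced pentagon density is $1/26$. Let $X_t$ be the set of
points whose first $t$ coordinates are $0$, and put $f:=1/26-F$.

By Corollary \ref{Cinduce}, it suffices to rule out an identity $f=A_0+A_1+A_2$,
where $A_\ell$ is a sum of squares with $\ell$ free vertices and $5-2\ell$ roots.
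Since $f(W)=0$, each of these squares vanishes on $W$. Let $K$, $O$ and $L$ be
the complete, edgeless and balanced complete bipartite models. Then $f=1/26$ on
each of them.\smallskip

\emph{Step 1: $A_0(L)=0$.} Every graph on five vertices that occurs in $L$ also
occurs in $W$ with positive probability.\smallskip

\emph{Step 2: $A_1(L)=0$.} Let $g$ occur in $A_1$. Once the graph on the three
roots is fixed, $g$ evaluates to a linear function of the distribution of the set
of roots adjacent to a random point. Write $e_I$ for the point mass at the set
$I$.

Place all three roots in $X_t$, inducing any given graph, and let $t\to\infty$.
The distribution tends to $(e_\emptyset+e_{123})/2$, so $g$ vanishes on this
vector. Next place roots $1,2$ in $X_t$, nonadjacent, and give root $3$ first
coordinate $1$. The distribution tends to
\[
\tfrac15(e_\emptyset+e_{123})+\tfrac3{10}(e_{12}+e_3).
\]
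So when the roots form a path with center $3$, the function $g$ also vanishes on
$(e_{12}+e_3)/2$. Up to permuting the roots, these are all the distributions that
occur in $L$.\smallskip

\emph{Step 3: the squares in $A_2$.} Let $g$ occur in $A_2$, with root $u$ and
free vertices $a,b$. Let $\chi$ be $+1$ on edges and $-1$ on non-edges. After
symmetrizing in $a$ and $b$,
\begin{align*}
g={}&c_0+c_1(\chi_{ua}+\chi_{ub})+c_2\chi_{ab}+c_3\chi_{ua}\chi_{ub}\\
&+c_4\chi_{ab}(\chi_{ua}+\chi_{ub})+c_5\chi_{ua}\chi_{ub}\chi_{ab}.
\end{align*}
On $W$, every nonconstant term has mean zero for each $u$. For the last term this
follows from transitivity and self-complementarity, and for the others from
regularity. Hence $c_0=0$.

Write $\tau=\tau_t$. By \eqref{Escale}, $\avg{g^2}(W_t[K])\le\tau^5/26$. If $u$
lies outside the module, then
\[
g(W_t[K],u)=\tau^2(c_2+c_5\pm2c_4),
\]
where the sign records whether $u$ is adjacent to the module. Each sign occurs on
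a set of measure $(1-\tau)/2$. Letting $t\to\infty$ gives $c_4=0$ and $c_2=-c_5$.

If $u$ lies inside the module, then
\[
g(W_t[K],u)=2\tau(c_1+c_5)+O(\tau^2).
\]
Such roots have measure $\tau$, so $c_1=-c_5$.\smallskip

\emph{Step 4: conclusion.} With these relations, $g$ takes the values $c_3-2c_5$,
$c_3+2c_5$ and $-c_5$ on $K$, $O$ and $L$ respectively. Therefore
$A_2(K)+A_2(O)\ge8A_2(L)$. By Steps 1 and 2, $A_2(L)=f(L)$. Thus
\[
\tfrac2{26}=f(K)+f(O)\ge A_2(K)+A_2(O)\ge8f(L)=\tfrac8{26},
\]
which is a contradiction.
\end{proof}

\noindent{\bf Concluding remarks.}
The two halves of the paper rest on the same principle. At a stable finite
blow-up, perturbations transverse to the blow-ups are penalized linearly, and
only a polynomial in the part sizes is left to certify. At an iterated blow-up,
the whole problem reappears at small scales, where only squares of low level can
see it.

The results have clear limits. We give no useful bound on the level of the
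certificate in Theorem \ref{Tmain}. Theorem \ref{Tbarrier} concerns proofs by
sums of squares alone, and does not exclude arguments that combine them with
induction or stability. Finally, neither result covers extremal graphons with
values strictly between $0$ and $1$, or problems with a continuum of extremal
constructions. Tur\'an's tetrahedron problem is of the latter kind, and we do not
know whether the method terminates for it.

\begin{thebibliography}{99}

\bibitem{BHLP}
J.~Balogh, P.~Hu, B.~Lidick\'y, and F.~Pfender.
Maximum density of induced 5-cycle is achieved by an iterated blow-up of 5-cycle.
{\em European J. Combin.}, 52:47--58, 2016.

\bibitem{BHLPVY}
J.~Balogh, P.~Hu, B.~Lidick\'y, F.~Pfender, J.~Volec, and M.~Young.
Rainbow triangles in three-colored graphs.
{\em J. Combin. Theory Ser. B}, 126:83--113, 2017.

\bibitem{BRST}
G.~Blekherman, A.~Raymond, M.~Singh, and R.~R. Thomas.
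Simple graph density inequalities with no sum of squares proofs.
{\em Combinatorica}, 40:455--471, 2020.

\bibitem{BLLP}
L.~Bodn\'ar, J.~Le\'on, X.~Liu, and O.~Pikhurko.
The Tur\'an density of the tight 5-cycle minus one edge.
Preprint, 2024.

\bibitem{DGKR}
P.~Diao, D.~Guillot, A.~Khare, and B.~Rajaratnam.
Differential calculus on graphon space.
{\em J. Combin. Theory Ser. A}, 133:183--227, 2015.

\bibitem{FRV}
V.~Falgas-Ravry and E.~R. Vaughan.
Applications of the semi-definite method to the Tur\'an density problem for
3-graphs.
{\em Combin. Probab. Comput.}, 22:21--54, 2013.

\bibitem{FF}
P.~Frankl and Z.~F\"uredi.
An exact result for 3-graphs.
{\em Discrete Math.}, 50:323--328, 1984.

\bibitem{HN}
H.~Hatami and S.~Norine.
Undecidability of linear inequalities in graph homomorphism densities.
{\em J. Amer. Math. Soc.}, 24:547--565, 2011.

\bibitem{JPILY}
G.~Jeong, S.~Park, S.~Im, J.~Lee, and H.~Yang.
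A new upper bound for the Tur\'an density of the tetrahedron.
{\em arXiv:2609.27495}, 2026.

\bibitem{LMP}
B.~Lidick\'y, C.~Mattes, and F.~Pfender.
The hypergraph Tur\'an densities of tight cycles minus an edge.
Preprint, 2024.

\bibitem{LPSS}
H.~Liu, O.~Pikhurko, M.~Sharifzadeh, and K.~Staden.
Stability from graph symmetrisation arguments with applications to inducibility.
{\em J. Lond. Math. Soc.}, 108:1121--1162, 2023.

\bibitem{Lov08}
L.~Lov\'asz.
Graph homomorphisms: Open problems.
Manuscript, 2008.

\bibitem{Lov12}
L.~Lov\'asz.
{\em Large Networks and Graph Limits}.
American Mathematical Society, 2012.

\bibitem{LS12}
L.~Lov\'asz and B.~Szegedy.
Random graphons and a weak Positivstellensatz for graphs.
{\em J. Graph Theory}, 70:214--225, 2012.

\bibitem{Mar06}
M.~Marshall.
Representations of non-negative polynomials having finitely many zeros.
{\em Ann. Fac. Sci. Toulouse Math.}, 15:599--609, 2006.

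\bibitem{Mar08}
M.~Marshall.
{\em Positive Polynomials and Sums of Squares}.
American Mathematical Society, 2008.

\bibitem{Mub03}
D.~Mubayi.
On hypergraphs with every four points spanning at most two triples.
{\em Electron. J. Combin.}, 10:N10, 2003.

\bibitem{MR}
D.~Mubayi and V.~R\"odl.
On the Tur\'an number of triple systems.
{\em J. Combin. Theory Ser. A}, 100:136--152, 2002.

\bibitem{Nie}
J.~Nie.
Optimality conditions and finite convergence of Lasserre's hierarchy.
{\em Math. Program.}, 146:97--121, 2014.

\bibitem{PST}
O.~Pikhurko, J.~Slia\v can, and K.~Tyros.
Strong forms of stability from flag algebra calculations.
{\em J. Combin. Theory Ser. B}, 135:129--178, 2019.

\bibitem{Raz07}
A.~A. Razborov.
Flag algebras.
{\em J. Symbolic Logic}, 72:1239--1282, 2007.

\bibitem{Sch03}
C.~Scheiderer.
Sums of squares on real algebraic curves.
{\em Math. Z.}, 245:725--760, 2003.

\bibitem{Sch06}
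C.~Scheiderer.
Sums of squares on real algebraic surfaces.
{\em Manuscripta Math.}, 119:395--410, 2006.

\end{thebibliography}
\end{document}
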